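\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\title{Trigonometric $\vee$-Systems and Restrictions of Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study irreducible trigonometric $\vee$-systems of dimension at least two with arbitrary complex multiplicities. We prove that their two canonical forms on the exterior square are always proportional, so the second condition in Feigin's criterion for the WDVV equations reduces to one scalar equation. We then determine all the underlying vector configurations: they are exactly the restrictions of irreducible crystallographic root systems. There are sixteen of them in the plane. The vectors are not assumed to lie in a lattice.
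\end{abstract}

\section{Introduction}

This paper concerns solutions of the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations of the form
\begin{equation}\label{F}
F=\frac13y^3+\sum_{\a\in A}c_\a\a(x)^2y+\lambda\sum_{\a\in A}c_\a f(\a(x)),\qquad f'''(z)=\cot z,
\end{equation}
where $A$ is a finite set of covectors with multiplicities $c_\a$. Prepotentials of this kind came from Seiberg--Witten theory \cite{MMM}. Hoevenaars and Martini found them for root systems \cite{HM}, and Pavlov obtained multi-parameter deformations in the classical cases \cite{P}.

The rational counterparts of these solutions are described by Veselov's $\vee$-systems \cite{V}, whose classification is open. For real Euclidean $\vee$-systems, de~Borbon, Panov and Veselov proved that the hyperplane arrangement is simplicial \cite{BPV}. De~Borbon and Veselov proved that each rank $\ge3$ has finitely many irreducible projective classes \cite{BV}.

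Feigin \cite[Theorem 1]{F} reduced the WDVV equations for \eqref{F} to two conditions. The first says that $A$ is a \emph{trigonometric $\vee$-system}. The second is an identity between two bilinear forms on the exterior square. He determined the systems with at most five vectors and raised the problem of classification. Alkadhem and Feigin \cite{AF} added a hypothesis on collinear vectors to the criterion. They also showed that restrictions of root systems give solutions, and found families with more general multiplicities.

We show that the two forms are proportional for every irreducible trigonometric $\vee$-system, with a positive ratio if the multiplicities are positive (Theorem~\ref{t1}). We then show that the vectors of every such system form a restriction of a root system (Theorem~\ref{t2}). In dimensions $n\ge9$ we determine the multiplicities as well.

The closest earlier classification is that of the generalized root systems of Dimitrov and Fioresi, obtained in \cite{DF} in rank two and by Cuntz and M\"uhlherr \cite{CM} in general. Those systems are defined by the signs of a Euclidean scalar product, which are unavailable for complex multiplicities. We replace the signs by two symmetries of the series conditions (Lemmas~\ref{l2} and~\ref{l3}). The last step of Theorem~\ref{t2} in dimensions $n\ge3$ uses the computer-assisted classification of crystallographic arrangements \cite{C,CH} and finite checks from \cite{CM}. Theorem~\ref{t1} and the planar classification do not depend on these.

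\section{Trigonometric $\vee$-systems}

Let $V\cong\C^n$, $n\ge2$. Let $A\subset V^*\setminus\{0\}$ be a finite set containing no two opposite covectors, with multiplicities $c_\a\in\C\setminus\{0\}$. We assume that the form
\begin{equation}\label{G}
(u,v)=\sum_{\a\in A}c_\a\a(u)\a(v)
\end{equation}
is non-degenerate, and use it to identify $V$ with $V^*$. The WDVV equations are $F_iF_y^{-1}F_j=F_jF_y^{-1}F_i$, where $F_i$ is the Hessian matrix of $\partial F/\partial x_i$ in the variables $x_0=y,x_1,\dots,x_n$.

We call the elements of $R=A\cup(-A)$ \emph{roots}. Put $c_{-\a}=c_\a$, and $c_\g=0$ for $\g\notin R$. Then
\begin{equation}\label{id}
\sum_{\b\in R}c_\b(\a,\b)\b=2\a .
\end{equation}
Let $\Lambda$ be the group generated by $R$. It is free abelian of finite rank, a priori possibly greater than $n$. We order it by means of an injective homomorphism $h\colon\Lambda\to\R$.

\begin{definition}
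$A$ is a \emph{trigonometric $\vee$-system} if
\begin{equation}\label{V}
\sum_{k\in\Z}c_{\b+k\a}(\a,\b+k\a)=0
\end{equation}
for all $\a\in R$ and all $\b\in V^*$ not proportional to $\a$. It is \emph{irreducible} if it is not contained in the union of two complementary proper subspaces.
\end{definition}

This is the definition of \cite{F} without the lattice assumption: up to signs, the $\a$-series of \cite{F} are the sets $R\cap(\b+\Z\a)$. Unless stated otherwise, $A$ is an irreducible trigonometric $\vee$-system.

\begin{lemma}\label{l1}
Every root $\a$ is non-orthogonal to some root not proportional to it. Relation \eqref{V} holds for all $\b\in V^*$.
\end{lemma}

\begin{proof}
If the first claim fails then $R\subset\C\a\cup\a^\perp$. For $(\a,\a)\ne0$ this contradicts irreducibility, and for $(\a,\a)=0$ it contradicts the fact that $R$ spans $V^*$.

Let $\g$ be such a root. By \eqref{V} there is a root $\g'=\g+m\a$ with $m\in\Z\setminus\{0\}$. For $\b\in\Z\a$, relation \eqref{V} holds since $c$ is even. For $\b\in\C\a\setminus\Z\a$, the coset $X=\b+\Z\a+\Z\g$ meets neither $\C\g$ nor $\C\g'$. By \eqref{V}, the vector $\sum_{x\in X}c_xx$ is orthogonal to $\g$ and $\g'$, hence to $\a$. Subtracting the relations \eqref{V} for the cosets $\b+j\g+\Z\a$, $j\neq0$, leaves the required one.
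\end{proof}

For $\a,\b\in\Lambda$, $\a\ne0$, define
\[
J_\a(\b)=\sum_{k\ge1}c_{\b+k\a}(\a,\b+k\a),\qquad T(\a,\b)=c_\a J_\a(\b).
\]
If $\a\in R$ then, by Lemma~\ref{l1}, $J_\a$ has finite support and
\begin{equation}\label{J}
J_\a(\b-\a)-J_\a(\b)=c_\b(\a,\b),\qquad J_\a(\b)=J_\a(-\a-\b)=J_{-\a}(-\b).
\end{equation}
Thus $T$ has finite support, $T(\a,\b)=T(\a,-\a-\b)=T(-\a,-\b)$, and
\begin{equation}\label{T}
T(\a,-\b)-T(\a,\b)=c_\a c_\b(\a,\b).
\end{equation}
The squares of the structure constants of a simple Lie algebra satisfy a relation of this type. The next two lemmas are analogues of their cyclic symmetry and of the Jacobi identity.

\begin{lemma}\label{l2}
If $\a,\b,\a+\b\ne0$, then $T(\a,\b)$ is a symmetric function of the triple $\a,\b,-\a-\b$. In particular, it vanishes unless all three vectors are roots.
\end{lemma}

\begin{proof}
It suffices to show that $D(\a,\b)=T(\a,\b)-T(\b,\a)$ vanishes for $\a,\b\ne0$. By \eqref{T}, $D$ is even in each argument. For $\s=\a+\b\ne0$ we have
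\[
T(\a,-\s)=T(\a,\b),\qquad T(\b,-\s)=T(\b,\a),\qquad T(-\s,\a)=T(-\s,\b).
\]
Hence $D(\a,\b)=D(\a,\s)+D(\s,\b)$. If $D\ne0$, choose $\a,\b>0$ with $D(\a,\b)\ne0$ and $\a+\b$ maximal. Both terms on the right then vanish, a contradiction.
\end{proof}

We call $\a,\b$ \emph{linked} if $\a,\b,\a+\b\ne0$ and $T(\a,\b)\ne0$. Lemma~\ref{l2} and \eqref{T} give
\begin{equation}\label{O}
\a,\b\in R,\quad \a+\b\notin R\cup\{0\},\quad\a-\b\notin R\cup\{0\}\quad\Longrightarrow\quad(\a,\b)=0 .
\end{equation}

\begin{lemma}\label{l3}
Let $\a,\b$ and $\g,\delta$ be linked pairs with $\a+\b=\g+\delta$ and $\g\ne\a,\b$. Then, after interchanging $\a$ and $\b$ if necessary, the vector $\varepsilon=\g-\a=\b-\delta$ is linked with both $\a$ and $\delta$.
\end{lemma}

\begin{proof}
For distinct $x,y,z\in\Lambda$ put $T(x,y,z)=T(y-x,z-y)$. By Lemma~\ref{l2} this is symmetric in $x,y,z$. It is invariant under translations and under $x\mapsto-x$. For $z-x\in R$ put $J[x,z]=J_{z-x}(x)$. By \eqref{J}, $J[x,z]=J[z,x]=J[-x,-z]$. If $x,z\ne0$ then $c_{z-x}J[x,z]=T(0,x,z)$.

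\emph{Step 1.} We construct a function $\Phi$ on the three-element subsets of $\Lambda$ whose differences are roots. It will be non-zero on finitely many translates of each subset, and for every ordering of a subset it will satisfy
\begin{equation}\label{Phi}
\Phi(x,y,z)+\Phi(x,x+z-y,z)=J[x,z].
\end{equation}
In this step $\a,\b$ denote any positive roots with $\s=\a+\b\in R$. In the Laurent polynomial ring $\C[\Lambda]$ put $Q_\a=\sum_xJ_\a(x)t^x$. By \eqref{J}, $(t^\a-1)Q_\a=\sum_xc_x(\a,x)t^x$, so
\begin{equation}\label{Q}
(t^\a-1)Q_\a+(t^\b-1)Q_\b=(t^\s-1)Q_\s .
\end{equation}
In terms of $\Phi_{\a\b}=\sum_x\Phi(x,x+\a,x+\s)t^x$, the equations \eqref{Phi} read
\[
\Phi_{\a\b}+\Phi_{\b\a}=Q_\s,\qquad \Phi_{\a\b}+t^\b\Phi_{\b\a}=Q_\a
\]
for all such ordered pairs. By \eqref{Q} they have the unique solution $\Phi_{\a\b}=(Q_\b-Q_\s)/(t^\a-1)$ in the field of fractions.

This solution is a Laurent polynomial. Indeed, \eqref{Q} gives
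\[
(t^\b-1)(Q_\b-Q_\s)=(t^\a-1)(t^\b Q_\s-Q_\a).
\]
If $\a,\b$ are independent over $\Z$, then $t^\a-1$ and $t^\b-1$ are coprime and we are done. Otherwise $\a=ae$, $\b=be$ with $e\in\Lambda$ and coprime $a,b>0$. With $w=t^e$ and $E=\sum_xc_x(e,x)t^x$ we have
\[
Q_\b-Q_\s=E\left(\frac b{w^b-1}-\frac{a+b}{w^{a+b}-1}\right).
\]
The bracket is regular wherever $w^a=1$, since the poles at $w=1$ cancel. The factor $E=(w^a-1)Q_\a/a$ vanishes there. So the square-free polynomial $t^\a-1$ divides $Q_\b-Q_\s$.

Uniqueness of the solution gives $\Phi(-x,-y,-z)=\Phi(x,y,z)$.

\emph{Step 2.} For distinct $x,y,z$ and any $o\in\Lambda$ put
\[
S(o;x,y,z)=T(x,y,z)\,\Phi(x-o,y-o,z-o),
\]
understood as $0$ if $T(x,y,z)=0$. Let $o\ne x,z$ and $y'=x+z-y$. Then \eqref{Phi} gives
\begin{equation}\label{S}
S(o;x,y,z)+S(o;x,y',z)=T(x,y,z)\,T(x,o,z)/c_{z-x},
\end{equation}
where the right-hand side is $0$ if $z-x\notin R$. This side is symmetric in $o$ and $y$. Also $S(y;x,x+z-o,z)=S(y';x,o,z)$, by reflection in the midpoint of $x,z$. Hence
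\begin{equation}\label{flip}
S(o;x,y,z)-S(y;x,o,z)=S(y';x,o,z)-S(o;x,y',z).
\end{equation}

For a four-element set $\tau$ and $o\in\tau$ put $S_\tau(o)=S(o;\tau\setminus\{o\})$. Call $\tau$ \emph{bad} if $S_\tau$ is not constant. We claim that there are no bad sets. Up to translation there are only finitely many. If $\tau=\{o,x,y,z\}$ and $S_\tau(o)\ne S_\tau(y)$, then by \eqref{flip} we have $y'\ne o$, and $\{o,x,y',z\}$ is bad too.

Consider any bad set $\tau=\{x_1<x_2<x_3<x_4\}$ of maximal width $x_4-x_1$. The replacement just described increases the width when $(o,y)$ is $(x_1,x_2)$ or $(x_4,x_3)$. Therefore
\[
S_\tau(x_1)=S_\tau(x_2)\ne S_\tau(x_3)=S_\tau(x_4).
\]
Among these sets choose one whose consecutive gaps $(p,q,r)$ have maximal $q$. Passing to $-\tau$ if necessary, assume $p\le r$. The replacement with $(o,y)=(x_2,x_3)$ shows that $p<r$, and gives a bad set with gaps $(p,r-p,p+q)$. This set also has maximal width. So we may apply the replacement to its first and third points, obtaining a bad set with gaps $(p,p+q,r-p)$. This contradicts the choice of $q$.

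\emph{Step 3.} Return to the vectors in the statement, and apply \eqref{S} to $(o,x,y,z)=(\g,0,\a,\a+\b)$, so that $y'=\b$. The right-hand side is non-zero. After interchanging $\a$ and $\b$ if necessary, $S_\tau(\g)\ne0$ for $\tau=\{0,\a,\g,\a+\b\}$. By Step 2 all values of $S_\tau$ are non-zero. Hence $T(0,\a,\g)\ne0$ and $T(\a,\g,\a+\b)\ne0$, as required.
\end{proof}

Call a positive root \emph{simple} if it is not the sum of two linked positive roots.

\begin{proposition}\label{p1}
The simple roots form a basis of $V^*$, and each positive root is a non-negative integer combination of them. In particular, $\Lambda$ is a lattice of rank $n$.
\end{proposition}

\begin{proof}
The statement on combinations follows by induction along the order. It remains to prove linear independence. Call an odd function $\varphi\colon R\to\C$ \emph{additive} if $\varphi(\a+\b)=\varphi(\a)+\varphi(\b)$ for all linked pairs. By Lemma~\ref{l2} it is enough to check this for positive pairs.

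Any function on the simple roots extends to an additive function. Indeed, define inductively $\varphi(\s)=\varphi(\a)+\varphi(\b)=-\varphi(-\s)$, where $\s=\a+\b$ with $\a,\b>0$ linked. If $\s=\g+\delta$ is another such decomposition, take $\varepsilon$ from Lemma~\ref{l3}. The vectors $\a,\b,\g,\delta,\pm\varepsilon$ are all less than $\s$. By induction $\varphi(\g)=\varphi(\a)+\varphi(\varepsilon)$ and $\varphi(\b)=\varphi(\delta)+\varphi(\varepsilon)$. So the two decompositions give the same value.

On the other hand, every additive function is linear. Extend $\varphi$ by zero outside $R$. For $\a\in R$, summation by parts using \eqref{J} gives
\[
\sum_\b c_\b(\a,\b)\varphi(\b)=\sum_\b J_\a(\b)\bigl(\varphi(\b+\a)-\varphi(\b)\bigr)=\varphi(\a)\sum_\b J_\a(\b).
\]
The last equality holds because $J_\a(\b)\ne0$ only if $\b\in\{0,-\a\}$ or $\b$ is linked with $\a$. Taking $\varphi$ linear and using \eqref{id}, we find $\sum_\b J_\a(\b)=2$. Thus any additive $\varphi$ satisfies $\varphi(\a)=\frac12\sum_\b c_\b\varphi(\b)(\a,\b)$, which is linear in $\a$.

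So every function on the simple roots extends to a linear function on $V^*$, and they are independent.
\end{proof}

Let $B_{\a,\b}(a,b)=\a(a)\b(b)-\a(b)\b(a)$, and consider the bilinear forms on $\bigwedge^2V$
\[
G^{(1)}=\sum_{\a,\b>0}c_\a c_\b B_{\a,\b}\otimes B_{\a,\b},\qquad
G^{(2)}=\sum_{\a,\b>0}c_\a c_\b(\a,\b)B_{\a,\b}\otimes B_{\a,\b}.
\]
The first is non-degenerate, since $G^{(1)}(a,b;u,v)=2(a,u)(b,v)-2(a,v)(b,u)$. The second condition of \cite[Theorem 1]{F} and \cite[Theorem 2.9]{AF} is $G^{(1)}=\frac{\lambda^2}4G^{(2)}$.

\begin{theorem}\label{t1}
For every irreducible trigonometric $\vee$-system one has $G^{(2)}=\kappa G^{(1)}$, where
\begin{equation}\label{kappa}
\kappa=\frac1{n(n-1)}\sum_{\a,\b>0}c_\a c_\b(\a,\b)\bigl((\a,\a)(\b,\b)-(\a,\b)^2\bigr).
\end{equation}
The function \eqref{F} satisfies the WDVV equations if and only if $\lambda^2\kappa=4$. If all $c_\a$ are positive then $\kappa>0$.
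\end{theorem}

\begin{proof}
We begin with the calculation of \cite{F}. Put $U_a=\sum_{\a\in A}c_\a\a(a)\cot\a(x)\,\a\otimes\a$, a self-adjoint operator on $V$, and $K(a,b)=[U_a,U_b]$. For $F_a=\sum_{i\ge1}a_iF_i$ we have
\[
F_y^{-1}F_a=\begin{pmatrix}0&(a,\cdot)\\ a&\frac\lambda2U_a\end{pmatrix},\qquad U_ab=U_ba .
\]
So the WDVV equations say that $\frac{\lambda^2}4(u,K(a,b)v)+\frac12G^{(1)}(a,b;u,v)=0$. Here
\[
(u,K(a,b)v)=\frac12\sum_{\a,\b>0}c_\a c_\b(\a,\b)\cot\a(x)\cot\b(x)B_{\a,\b}(a,b)B_{\a,\b}(u,v).
\]
The residue along a hyperplane $\a(x)=\pi m$ is a multiple of $\sum_\b c_\b(\a,\b)\cot\b(x)B_{\a,\b}\otimes B_{\a,\b}$, summed over the roots not proportional to $\a$. On this hyperplane $\cot\b(x)$ and $B_{\a,\b}$ depend only on $\b+\Z\a$, so the residue vanishes by \eqref{V}. By Proposition~\ref{p1}, $K$ is then a Laurent polynomial in exponential coordinates. It is bounded at infinity in generic imaginary directions, hence constant. In the limit $\cot\a(x)\to i$ for all positive roots, we get $(u,K(a,b)v)=-\frac12G^{(2)}(a,b;u,v)$. Thus the WDVV equations are equivalent to $G^{(1)}=\frac{\lambda^2}4G^{(2)}$.

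Now let $\a$ be a longest root on its line. Take $a,b,b'\in V$ with $\a(a)=1$ and $\a(b)=\a(b')=0$. At a generic point of the hyperplane $\a(x)=\pi$, the operators $U_b,U_{b'}$ are regular and $U_a$ has residue $c_\a\a\otimes\a$. Taking the residue in the Jacobi identity
\[
[U_a,K(b,b')]+[U_b,K(b',a)]+[U_{b'},K(a,b)]=0
\]
gives $[\a\otimes\a,K(b,b')]=0$. Since $K(b,b')$ is skew, the symmetric product of $\a$ and $K(b,b')\a$ vanishes, so $K(b,b')\a=0$. Hence $\a\wedge V$ is $G^{(2)}$-orthogonal to $\bigwedge^2\a^\perp$.

Write $G^{(2)}=G^{(1)}(M\,\cdot,\cdot)$. The $G^{(1)}$-orthogonal complement of $\bigwedge^2\a^\perp$ is $\a\wedge V$. So $M$ preserves $\a\wedge V$ for every root $\a$, and $\a\wedge\b$ is an eigenvector of $M$ for any two non-proportional roots.

Take a basis $\a_1,\dots,\a_n$ of roots, and let $\kappa_{ik}$ be the eigenvalue on $\a_i\wedge\a_k$. Join $i$ and $j$ if some root $\g$ has non-zero $i$th and $j$th coordinates. In that case the eigenvector $\g\wedge\a_k$ shows that $\kappa_{ik}=\kappa_{jk}$ for $k\ne i,j$. The graph is connected by irreducibility, so we may number its vertices so that each $j>1$ is joined to some $i<j$. Suppose that $j\ge3$ and that all eigenvalues with indices below $j$ equal $\kappa_{12}$. Then $\kappa_{jk}=\kappa_{ik}=\kappa_{12}$ for $k<j$, $k\ne i$. Some such $k$ is joined to $i$, so also $\kappa_{ij}=\kappa_{kj}=\kappa_{12}$. By induction $M$ is a scalar, and its trace gives \eqref{kappa}.

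Finally, put $w(\a,\b)=(\a,\a)(\b,\b)-(\a,\b)^2$ and substitute \eqref{T} into \eqref{kappa}, summing over all positive elements of $\Lambda$. We have $T(\a,-\b)=T(\a,\b-\a)$ for $\a<\b$, and $T(\a,-\b)=T(\a-\b,\b)$ for $\a>\b$. These substitutions preserve $w$, so
\[
n(n-1)\kappa=\sum_{\a,\b>0}T(\a,\b)\,w(\a,\b).
\]
If all $c_\a>0$, then the form is positive definite on the real span of $\Lambda$. So $(\a,\b+k\a)$ increases with $k$, and \eqref{V} gives $T\ge0$. By Lemma~\ref{l1} and \eqref{T}, some non-proportional pair is linked. Hence $\kappa>0$.
\end{proof}

\begin{corollary}\label{c1}
Let $A$ be any collection in a lattice of rank $n$ with non-degenerate form \eqref{G}. Suppose that $\sum c_\g\g\otimes\g\ne0$ for every non-empty set of mutually proportional $\g\in A$. Then \eqref{F} satisfies the WDVV equations if and only if $A$ is an irreducible trigonometric $\vee$-system and $\lambda^2\kappa=4$.
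\end{corollary}

\begin{proof}
Under these hypotheses the WDVV equations imply \eqref{V}, by \cite[Theorem 2.9]{AF}. A reducible system gives no solution, since $K(a,b)=0$ for $a,b$ in different components (cf.\ \cite[Remark 1]{F}). Now apply Theorem~\ref{t1}.
\end{proof}

\begin{remark}
The constant $\kappa$ can vanish. This happens for the system $e_1,e_2,e_1+e_2,e_1-e_2$ with multiplicities $-3,-3,1,3$.
\end{remark}

\begin{remark}\label{shift}
The hypothesis on proportional covectors in Corollary~\ref{c1} holds for positive multiplicities, but cannot be dropped in general. Take $G_2$ with short roots $e_i$ of multiplicity $3$ and long roots $e_i-e_j$ of multiplicity $1$, where $e_1+e_2+e_3=0$. Shift $x$ by $(0,\pi/2,-\pi/2)$. Since $\cot(z+\pi/2)=2\cot2z-\cot z$, this replaces each $\g\in\{e_2,e_3,e_1-e_2,e_1-e_3\}$ by $\g,2\g$ with multiplicities $-c_\g,c_\g/4$. The new form \eqref{G} is $3e_1^2+(e_2-e_3)^2$, which is proportional to the old one. So we still have a solution after rescaling $\lambda$. However, the pair $e_1$, $2(e_1-e_2)$ violates \eqref{O}.
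\end{remark}

\section{Configurations in the plane}

Let $\mathcal R$ be an irreducible crystallographic root system and $U$ a subspace spanned by some of its roots, possibly $U=0$. The non-zero projections of the roots to $U^\perp$ form a \emph{restriction} of $\mathcal R$.

A restriction is a trigonometric $\vee$-system when $c_\a$ is the number of roots projecting to $\a$ (cf.\ \cite{AF}). Indeed, \eqref{G} is then proportional to the Euclidean form. The set of roots lying over $\b+\Z\a$ is invariant under the reflections in the roots lying over $0$ and over $\a$. Its sum is therefore orthogonal to $\a$, which is \eqref{V}.

We describe sixteen planar configurations. Take a triangle $P_0P_1P_2$ with a set of marked points $O$, and the vectors $\pm(P_i-P_j)$, $\pm(O-P_i)$. The configurations $\cH_3,\cH_5,\cH_6,\cH_8,\cH_9$ correspond, respectively, to the following markings:
\begin{itemize}\itemsep0pt
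\item no points;
\item the midpoint of one side;
\item the centroid;
\item the midpoints of one side and of the median to that side;
\item the midpoints of all three sides.
\end{itemize}
Next, let $\cS(p,q;k)$ consist of $\pm(p,0)$, $\pm(0,q)$ and the non-zero integer points $(i,j)$ with $|i|<p$, $|j|<q$, $j\equiv si\pmod k$. The parameters are as follows.
\[
\begin{array}{c|c|l}
k&s&(p,q)\\\hline
1&1&(2,2),\ (2,3),\ (2,4),\ (3,3)\\
2&1&(2,2),\ (2,4),\ (2,6)\\
3&1&(3,3),\ (3,6)\\
4&1&(4,4)\\
5&2&(5,5)
\end{array}
\]

\begin{proposition}\label{p2}
Let $n\ge2$ be arbitrary, and let $\Pi\subset\Lambda\otimes\R$ be a plane containing three pairwise non-proportional roots. Then $R\cap\Pi$ is linearly equivalent to one of these sixteen configurations.
\end{proposition}

\begin{proof}
Choose $h$ as a small perturbation of a linear function $h_0$ which vanishes on $\Pi$ and on no root outside $\Pi$. Then $h_0\ge0$ on positive roots, so both summands in a decomposition of a positive root of $\Pi$ lie in $\Pi$. An additive function on $R\cap\Pi$ is thus determined by its values on the simple roots in $\Pi$, and these are independent. This proves:
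\begin{itemize}
\item[(L)] Every additive function on $R\cap\Pi$ is linear.
\end{itemize}
From now on all vectors lie in $\Pi$, and we write $R$ for $R\cap\Pi$. We need two consequences of (L).
\begin{itemize}\itemsep0pt
\item[(N)] No root $u$ is orthogonal to two independent vectors.
\item[(C)] If $L$ is a lattice generated by two independent roots, and the image of $R$ modulo $L$ is $\{0,\pm\zeta\}$, then $2\zeta=0$ or $3\zeta=0$.
\end{itemize}
If (N) fails then $u$ is linked with no vector of $\Pi$. The odd function equal to $1$ at $u$ and $0$ outside $\pm u$ then contradicts (L). If (C) fails, the function equal to $0,\pm1$ on the classes $0,\pm\zeta$ contradicts (L).

Choose roots $\a,\b$ with $|\det(\a,\b)|$ maximal, and coordinates in which $\a=(1,0)$, $\b=(0,1)$. Every root $(x,y)$ then has $|x|,|y|\le1$.

\emph{Case 1: some maximal pair $\a,\b$ is not orthogonal.} By \eqref{O} we may assume that $\a-\b\in R$. Then $R$ lies in the hexagon $|x|,|y|,|x+y|\le1$, and $T(\a,-\b)\ne0$ by \eqref{T}. The difference of any two of $\a,-\b,\b-\a$ lies outside the hexagon. So by \eqref{T} and Lemma~\ref{l2}, no two of these three vectors are orthogonal.

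Let $P_0=0$, $P_1=\a$, $P_2=\b$. Every point of the hexagon is $\pm(O-P_i)$ for some $O$ in the triangle $P_0P_1P_2$. Mark a non-vertex point $O$ if one of the vectors $O-P_i$ is a root.

We claim that all three vectors are then roots. By symmetry, suppose that $O=(x,y)\in R$. If $x,y>0$, then both $O\pm(\a-\b)$ lie outside the hexagon, so $O\perp\a-\b$. By (N), $O$ is orthogonal to neither $\a$ nor $\b$, and \eqref{O} gives $O-\a,O-\b\in R$. If instead $O=x\a$, then $(O,\b)\ne0$ gives $O-P_2\in R$, and the previous argument applies at the vertex $P_2$. The case $O=y\b$ is the same.

We have also shown that $O-P_i$ is orthogonal to the side opposite $P_i$, unless $O$ lies on a side through $P_i$. By (N), at most one interior point and at most one point of each side are marked. Three more applications of \eqref{O} restrict the marking further.
\begin{itemize}\itemsep0pt
\item If $x\a$ is marked, the pair $x\a$, $\a-\b$ shows that $(1-x)\a$ is marked. So $x=\frac12$.
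\item If $\a/2$ and $\b/2$ are marked, one of $(\a\pm\b)/2$ is a root. So the third midpoint is marked.
\item If $m=(\a+\b)/2$ and an interior point $O$ are marked, then $O=tm$ with $0<t<1$, and $(m,m)\ne0$ by (N). So $(1-t)m$ is marked, and $t=\frac12$.
\end{itemize}
The last situation can occur for only one median. If an interior point is the only marked point, it is the centroid by (C). This leaves the five configurations $\cH_j$.

\emph{Case 2: all maximal pairs are orthogonal.} The form is $axx'+byy'$, with $ab\ne0$ by (N). A root with $|x|=1$ forms a maximal pair with $\b$, so it has $y=0$, and similarly for $|y|=1$. Thus $R$ lies in
\[
\Omega=(-1,1)^2\cup\{\pm\a,\pm\b\}.
\]
Let $X$ be the image of $R\cup\{0\}$ modulo $\Z^2$. If $(x,y)\in R$ and $0<x<1$, then $(x-1,y)\in R$ by \eqref{O}, and similarly for $y$. So $R\cup\{0\}$ consists of all points of $\Omega$ with class in $X$.

We show that $X$ is a group. Call a class \emph{generic} if both of its coordinates are non-zero modulo $1$. Such a class exists in $X$. We first prove that
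\begin{equation}\label{sum}
\xi,\zeta\in X,\quad \zeta\text{ generic},\quad \xi\ne\zeta\quad\Longrightarrow\quad\xi+\zeta\in X .
\end{equation}
We may assume that the first coordinate of $\xi$ is non-zero. Choose representatives $u=(x,y)$, $v=(x',y')$ of $\xi,\zeta$ in $\Omega$ with $|x-x'|\ge1$. Then $u-v\notin\Omega$. For at least one of the two choices of $y'$ we have $(u,v)\ne0$, and \eqref{O} gives \eqref{sum}.

Note also that if $\zeta$ is generic and $2\zeta\ne0$, then every coset of $\langle\zeta\rangle$ contains a generic class. Otherwise its consecutive elements would alternate between the two axes, forcing $2\zeta=0$.

Suppose that $\zeta\in X$ is generic and $2\zeta\notin X$. Repeated addition of $-\zeta$ in \eqref{sum} shows that $X\cap\langle\zeta\rangle=\{0,\pm\zeta\}$. By (C) there is $\eta\in X\setminus\langle\zeta\rangle$. By \eqref{sum}, $\eta+\langle\zeta\rangle\subset X$, so we may take $\eta$ generic. Applying \eqref{sum} to $\eta\pm2\zeta$ and $-\eta$ forces $2\eta=2\zeta=-2\zeta$. Then $\eta\pm\zeta$ are distinct classes of order two whose sum $2\zeta$ is not in $X$. So neither is generic, and $2\zeta=(\frac12,\frac12)$. It follows that $\pm\zeta,\pm\eta$ are the four classes $(\pm\frac14,\pm\frac14)$. Hence $(\frac34,\pm\frac34)\in R$, which contradicts the maximality of the determinant.

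Thus $X$ is invariant under the group generated by its generic classes. If $X$ is larger than this group, then some coset in $X$ has no generic class. In that case $(\frac12,\frac12)$ is the only generic class, and $X=(\frac12\Z/\Z)^2$. In either case $X$ is a group.

So $R\cup\{0\}$ is the intersection of $\Omega$ with a lattice. Rescale the axes so that both projections of this lattice equal $\Z$. Then $\a=(p,0)$ and $\b=(0,q)$, where we may assume $2\le p\le q$. The lattice is given by $j\equiv si\pmod k$, where $\gcd(s,k)=1$ and $k$ divides $p$ and $q$. It remains to bound the parameters.

Let $I=\{i>0:(i,1-q)\in R\}$ and $Y=\{j>0:(p-1,j)\in R\}$. Their sizes are $p-1,q-1$ if $k=1$, and $p/k,q/k$ otherwise. For $(i,j)\in I\times Y$, the roots $(i,1-q)$ and $(p-1,j)$ are orthogonal by \eqref{O}, with two possible exceptions. These are $(i,j)=(1,q-1)$, which requires $s\equiv1$, and $(i,j)=(p-1,1)$, which requires $s\equiv-1$. Orthogonality fixes the ratio $j/i$. Hence $|I|(|Y|-1)$ is at most the number of exceptions.

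For $k=1,2$ this leaves the entries of the table, together with $k=2$, $p=q=4$. The latter is excluded because the roots $(3,\pm3)$ violate maximality.

For $k\ge3$, reflect one axis to arrange $1\le s<k/2$. Then either $p=q=k$, or $s=1$ and $(p,q)=(k,2k)$. In the second case, if $k\ge4$, the root $(k-1,2k-1)$ is orthogonal to $(1,1-k)$ and $(2,2-k)$ by \eqref{O}. This contradicts (N), so $k=3$.

Finally let $p=q=k$. For each $j$ with $s<j<k$, $j\ne k-s$, there is a root $v_j=(i_j,-j)$ with $0<i_j<k$. By \eqref{O} all the $v_j$ are orthogonal to the root $(k-1,k-s)$, so by (N) they are proportional.
\begin{itemize}\itemsep0pt
\item If $s=1$, then $v_j=(k-j,-j)$ for $2\le j\le k-2$. Hence $k\le4$.
\item If $s=2$ and $k\ge7$, then $i_{k-1}=\frac{k+1}2$ and $i_{k-3}=\frac{k+3}2$, so $v_{k-1},v_{k-3}$ are not proportional. Hence $k=5$.
\item If $s\ge3$, proportionality of $v_{k-1}$ and $v_{k-2}$ forces $i_{k-1}=k-1$. Then $s\equiv-1$, which is impossible.\qedhere
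\end{itemize}
\end{proof}

\begin{corollary}\label{c2}
The configurations of irreducible trigonometric $\vee$-systems in the plane are exactly the sixteen above, and each is a restriction of a root system. In particular, $|A|\le14$, with equality for $\cS(3,3;1)$.
\end{corollary}

\begin{proof}
By \cite[Theorems 5.2 and 5.5]{DF} there are sixteen linearly inequivalent irreducible restrictions of root systems of rank two. Each carries a trigonometric $\vee$-system, so they exhaust the list in Proposition~\ref{p2}.
\end{proof}

\section{Configurations in higher dimensions}

\begin{theorem}\label{t2}
An irreducible configuration $A\subset V^*$, $\dim V\ge2$, admits non-zero complex multiplicities making it a trigonometric $\vee$-system if and only if $A\cup(-A)$ is linearly equivalent to a restriction of an irreducible crystallographic root system.
\end{theorem}

\begin{proof}
Sufficiency and the case $n=2$ were proved above, so let $n\ge3$. Let $W$ be the set of roots which are primitive in $\Lambda$. Apply Proposition~\ref{p1} with $h$ in any chamber of the real arrangement $\{\ker\a\}$. It shows that the chamber is a simplicial cone whose walls are given by roots forming a basis of $\Lambda$. Every hyperplane is a wall of some chamber, so every root is an integer multiple of an element of $W$. Thus $W$ is the root set of an irreducible \emph{crystallographic arrangement} in the sense of \cite{C}.

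By \cite{C,CH} (see also \cite[Sections 3, 4]{CM}), $W$ is linearly equivalent to $A_n$, to $B_n$, to $D_n\cup\{\pm2e_j:j\in N\}$ for some $N\subset\{1,\dots,n\}$, or to one of $74$ sporadic sets of rank $3\le n\le8$.

To recover $R$ from $W$ we have two rules. The first follows from Proposition~\ref{p2}, and the second from \eqref{O} and non-degeneracy.
\begin{itemize}\itemsep0pt
\item[(a)] In a plane with exactly three root lines, all roots are primitive. In a plane with exactly four, the primitive roots form $B_2$, and the only other possible roots are the doubles of its short roots.
\item[(b)] For any root $\a$, the roots $\b$ with $\a\pm\b\notin R\cup\{0\}$ do not span $V^*$.
\end{itemize}

In the three infinite series, each root $\pm e_i\pm e_j$ lies in a plane with three lines. Applying (a) also to the planes $\langle e_i,e_j\rangle$, we get $R=W$ or $R=B_n\cup\{\pm2e_j:j\in N\}$. All these sets are restrictions of classical root systems \cite[Section 4.2]{CM}.

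For the sporadic sets we use the following checks of Cuntz and M\"uhlherr. They are stated for generalized root systems, but they rest only on (a) and (b).
\begin{itemize}\itemsep0pt
\item For $38$ of the sets, no choice of multiples satisfies both rules \cite[Section 5.3]{CM}.
\item For $31$ others, the rules determine the multiples, and the result is a restriction of a root system \cite[Sections 5.2, 5.4]{CM}.
\end{itemize}
The remaining five sets have rank three. We treat them directly, using the labels and identifications of \cite[Table 1]{CM}. Vectors are listed up to sign.

\emph{Set $(3,6)$.} All root lines but one lie in planes with three lines, and the last lies in a plane with four lines. So (a) leaves two possibilities. These are restrictions of $E_7$ and $E_8$ \cite[Sections 5.1, 5.5]{CM}.

\emph{Set $(3,8)$.} Here $W=\{e_i,\,e_i\pm e_j,\,e_1\pm e_2\pm e_3\}$. By (a), the only possible multiples are the $2e_i$. If $2e_1\notin R$, then (b) fails for $\a=e_1+e_2+e_3$ and $\b=e_1-e_2-e_3,\ e_1-e_2,\ e_2-e_3$. By symmetry all $2e_i$ are roots, and $R$ is a restriction of $F_4$.

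\emph{Set $(3,9)$.} Here $W=\{e_i,\,e_i\pm e_j,\,\frac12(e_1\pm e_2\pm e_3)\}$. By (a), only the last four vectors can have multiples, namely their doubles. If, say, $\a=e_1+e_2+e_3\in R$, then (b) fails for the roots $\b=\a/2-e_i$. So $R=W$, which is a restriction of $F_4$.

\emph{Set $(3,13)$.} This is the primitive part of the restriction of $E_8$ along $A_4\times A_1$, namely
\[
\{e_i,\ e_i\pm e_j,\ e_i\pm d,\ d,\ 2d\},\qquad e_1+e_2+e_3=-2d .
\]
The roots $e_i-e_j$ span a plane with three lines. Every other root lies in one of the planes $\langle d,e_i\rangle$, which have five lines. The only configuration with five lines in Proposition~\ref{p2} is $\cS(3,3;3)$. Hence $R$ is the displayed set.

\emph{Set $(3,20)$.} This is the primitive part of the restriction of $E_8$ along $A_2^2\times A_1$, namely
\[
\{e_i,\ e_i-e_j,\ e_i\pm d,\ e_i\pm2d,\ d,\ 2d,\ 3d\},\qquad e_1+e_2+e_3=0 .
\]
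For $i\ne j$, the planes $\langle e_i,e_j\pm d\rangle$, $\langle e_i,e_j\pm2d\rangle$ and $\langle e_i+2d,e_j+2d\rangle$ have three lines. So only $d$ can have multiples. The primitive roots in $\langle d,e_1\rangle$ are $d$ and $e_1+jd$, $|j|\le2$. The configurations with this primitive part are $\cH_8$, $\cS(2,3;1)$ and $\cS(4,4;4)$. The first two contain $2e_1$, so we have the third, and $R$ is again the displayed set.
\end{proof}

Besides the classical series, there are thus $37$ configurations in dimensions $n\ge3$, all with $n\le8$. For the classical series the multiplicities can be found directly.

\begin{proposition}\label{p3}
Let $n\ge4$ and let $R$ belong to a classical series; this is automatic for $n\ge9$. Then either $R=\{e_i-e_j\}$ and $c_{e_i-e_j}=m_im_j$, or $R\subset BC_n$ and
\[
c_{e_i\pm e_j}=qm_im_j,\qquad c_{e_i}=rm_i,\qquad c_{2e_i}=m_i\bigl(s+\tfrac12qm_i\bigr)
\]
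for some constants $m_i,q,r,s$. So the system belongs to one of the classical families of \cite{P,AF}.
\end{proposition}

\begin{proof}
In type $A_n$, \eqref{O} shows that $u_i=(e_i-e_j,e_i-e_k)$ does not depend on the distinct indices $j,k\ne i$. Relation \eqref{V} gives $c_{e_i-e_k}u_i=c_{e_j-e_k}u_j$. Since the form is non-zero, all $u_i\ne0$, and $c_{e_i-e_k}u_iu_k$ is constant.

In the other cases, \eqref{O} applied to $e_i\pm e_j$ and $e_k\pm e_l$ gives $(e_i,e_j)=u_i\delta_{ij}$. Use \eqref{V} with $\a=e_i\pm e_j$. As before, $\b=e_i\pm e_k$ gives $u_i\ne0$ and $c_{e_i\pm e_k}=qm_im_k$, where $m_i=1/u_i$. The choices $\b=e_i$ and $\b=2e_i$ show that $c_{e_i}/m_i$ and $2c_{2e_i}/m_i-qm_i$ do not depend on $i$.
\end{proof}

\begin{remark}
For positive multiplicities Theorem~\ref{t2} has a shorter proof. Here $T\ge0$, so by \eqref{T} and Lemma~\ref{l2}, $(\a,\b)>0$ implies $\a-\b\in R\cup\{0\}$ for roots $\a,\b$. If $(\a,\b)=0$ and $\a+\b\in R$, then $T(\a,-\b)=T(\a,\b)>0$, so $\a-\b\in R$. Thus $R\cup\{0\}$ is a generalized root system in the sense of \cite{DF}. By \cite[Theorem 1.1]{CM}, every irreducible such system of rank at least two is equivalent to a restriction of a root system.
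\end{remark}

\section{Relations with generalized Calogero--Moser--Sutherland systems}

Let $A$ be an irreducible spanning set of pairwise non-collinear vectors in a lattice of the Euclidean space $\R^n$, $n\ge2$, with positive multiplicities. Consider
\[
\mathcal L=-\Delta+\sum_{\a\in A}\frac{c_\a(c_\a+1)|\a|^2}{\sin^2\a(x)},\qquad\psi=\prod_{\a\in A}\sin^{-c_\a}\a(x).
\]
Following Veselov \cite{V2}, Feigin showed that if $\psi$ is an eigenfunction of $\mathcal L$ then $A$ is a trigonometric $\vee$-system \cite[Theorem 3]{F}. To deduce the WDVV equations he assumed an additional identity \cite[Corollary 2]{F}. Theorems~\ref{t1} and~\ref{t2} remove this assumption and identify the vectors.

\begin{corollary}
If $\psi$ is an eigenfunction of $\mathcal L$, then $A\cup(-A)$ is linearly equivalent to a restriction of a root system, and \eqref{F} satisfies the WDVV equations with $\lambda=2\kappa^{-1/2}$. For $n=2$ the only possible configurations are $A_2$, $B_2$ and $G_2$.
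\end{corollary}

The last statement holds because $\cH_3$, $\cS(2,2;2)$ and $\cH_6$ are the only configurations in Proposition~\ref{p2} in which all roots are primitive.

\section{Concluding remarks}

Theorem~\ref{t2} classifies the vectors. The multiplicities can vary in families larger than those obtained by restriction, as Proposition~\ref{p3} and the examples of \cite{AF} show. We have not listed them for $n\le3$ or for the sporadic configurations. This is now a finite problem, since \eqref{V} is linear in the multiplicities once the form is fixed.

It would also be interesting to prove Theorem~\ref{t2} without the classification of crystallographic arrangements. Another question is whether every solution \eqref{F} outside the scope of Corollary~\ref{c1} comes from a trigonometric $\vee$-system by a shift of $x$, as in Remark~\ref{shift}.

\end{document}
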